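# On the fourth order Schrödinger equation with variable coefficients: sharp dispersive estimates and the focusing of geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal $L^{p'}\to L^p$ dispersive estimates for $e^{-it\Delta_g^2}$ over the class of smooth nontrapping metrics on $\mathbb R^n$ that are Euclidean outside a compact set. We treat all $n\ge2$ and $2\le p\le\infty$, with no assumption on conjugate points. For $p>2$, the Euclidean estimate holds for all times and all such metrics exactly when $n\le4$ and $p\le 2n/(n-2)$. Thus four is the critical dimension, and there the $L^{4/3}\to L^4$ bound $|t|^{-1/2}$ always holds. The main step is a sharp dispersive bound beyond conjugate points, valid for equations of any order greater than one.

## 1. Introduction

This paper concerns the fourth order Schrödinger equation in an inhomogeneous medium,
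$$i\psi_t=H\psi,\qquad \psi(0,x)=f(x),\qquad H:=\Delta_g^2 .$$
Throughout, $g$ is a smooth Riemannian metric on $\mathbb R^n$, $n\geq2$, which is Euclidean outside a compact set and *nontrapping*: every geodesic leaves every compact set. Fourth order dispersion entered nonlinear optics through the work of Karpman and Shagalov [K, KS].

Write $\theta=1-\frac2p$ for $2\le p\le\infty$. For the flat metric one has, see [BKS],
$$\|e^{-it\Delta^2}\|_{L^{p'}\to L^p}\lesssim |t|^{-n\theta/4}.\tag{1.1}$$
A basic question is which perturbations preserve (1.1). For potentials it was taken up by Feng, Soffer and Yao [FSY], and by Green and Toprak [GT], who treated every zero energy obstruction in dimension four. That theory now covers other dimensions and orders, see [EGT, LSY, EGG, CHHZ, WY, CSWY]. In these works the principal part has constant coefficients.

When the principal part varies, the main obstruction is at high energy, where geodesics refocus. Every non-flat metric in our class has conjugate points [GMT], and these destroy the $L^1\to L^\infty$ estimate for $e^{it\Delta_g}$ [HW1]. Jia and Zhang [JZ] recently quantified this loss for the Schrödinger and wave equations. For higher orders, Dinh proved dispersive bounds on time intervals too short for refocusing [D1], following [BGT], and global Strichartz estimates [D2]. We know of no earlier sharp fixed time estimate for $H$ that allows arbitrary caustics.

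Our main result is the following.

**Theorem 1.1.** *Let $n\ge2$, $2\le p\le\infty$, and*
$$\nu=\max\Big\{\frac{n\theta}4,\ \frac{(n-1)\theta}3,\ \frac{n\theta-\frac12}3\Big\}.$$

i) *If $|t|\ge1$, then $\|e^{-itH}\|_{L^{p'}\to L^p}\lesssim|t|^{-n\theta/4}$.*

ii) *If $0<|t|\le1$, then $\|e^{-itH}\|_{L^{p'}\to L^p}\lesssim|t|^{-\nu}$.*

iii) *For each $n$ and $p$ there is a metric in our class for which this norm is $\gtrsim|t|^{-\nu}$ for all small $t$.*

*The same statements hold for $(-\Delta_g)^{\alpha/2}$, for every real $\alpha\ge4$, with the denominators $4$ and $3$ replaced by $\alpha$ and $\alpha-1$.*

Comparing the three exponents gives a complete answer to the question above for this class.

**Corollary 1.2.** *Let $p>2$. The estimate (1.1) holds for $H$, for all $t\neq0$ and every $g$, if and only if $n\le4$ and $p\le\frac{2n}{n-2}$. In particular, $e^{-itH}$ always has norm $O(|t|^{-1/2})$ as a map*
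$$L^1(\mathbb R^2)\to L^\infty(\mathbb R^2),\qquad L^{6/5}(\mathbb R^3)\to L^6(\mathbb R^3),\qquad L^{4/3}(\mathbb R^4)\to L^4(\mathbb R^4).$$

The last pair of spaces is the one attached to the Kerr nonlinearity $|\psi|^2\psi$, in the dimension where it is mass critical.

Our second theorem includes the ordinary Schrödinger equation. Let $P=\sqrt{-\Delta_g}$. Fix $\beta\in C_c^\infty((\frac12,2))$ with $\beta=1$ near $1$ and $\sum_j\beta(2^{-j}\lambda)=1$ for $\lambda>0$. Set
$$U_\Lambda(t)=e^{-itP^\alpha}\beta(P/\Lambda),\qquad p_2=\infty,\quad p_3=6,\quad p_n=4\ \ (n\ge4).$$

**Theorem 1.3.** *Let $\alpha>1$. Suppose that $n\ge4$, or that $p\ge p_n$. Then for all $\Lambda>0$ and $t\in\mathbb R$,*
$$\|U_\Lambda(t)\|_{L^{p'}\to L^p}\lesssim\Lambda^{n\theta}\langle t\Lambda^\alpha\rangle^{-\min(\theta,1/2)}.$$
*No larger exponent is valid for all $g$.*

For $p=\infty$ the exponent $\frac12$ reflects the fact that waves of different frequencies separate along a geodesic. For $\alpha=2$ this mechanism is used by Jao [J], who credits it to Tataru. Interpolation with $L^2$ gives only $\theta/2$, and hence only $|t|^{-7/12}$ in Theorem 1.1 ii) when $n=p=4$. Our main contribution is to show that the full exponent $\frac12$ is reached already at $p=4$ when $n\ge4$. In contrast with Comech's estimates [C] for Fourier integral operators, ours use no information on the type of the caustic.

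The proof splits the geodesics into two families. Where some transversal direction disperses, interpolation is enough. Where all transversal directions refocus, we treat distance along the geodesic as a time variable and use a Strichartz estimate at each end, as in the eigenfunction bounds of [So, KTZ]. A covering argument makes this quantitative as the endpoints tend to infinity. It borrows the slowly varying scales of Fefferman and Phong [FP] and an orthogonality inequality from [TVV].

Section 2 treats the free evolution and kernels that resemble it. Section 3 handles low energy. In Section 4 we expand the spectral measure at large energy, and in Section 5 we prove the upper bounds. Section 6 constructs the metrics that attain them.

## 2. The Free Evolution

Put $d=n-1$. After scaling, $g$ is Euclidean for $|x|\ge1$. Let $\mathcal R(\lambda)=(-\Delta_g-(\lambda+i0)^2)^{-1}$. By Stone's formula the spectral density of $P$ has kernel $E(\lambda)=\frac{2\lambda}\pi\operatorname{Im}\mathcal R(\lambda)$. We write $\mathcal R_0,E_0$ in the flat case. For a kernel $k(\lambda,x,y)$ let
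$$k_\Lambda(t)=\int_0^\infty e^{-it\lambda^\alpha}\beta(\lambda/\Lambda)\,k(\lambda)\,d\lambda,$$
so that $U_\Lambda(t)=E_\Lambda(t)$.

**Definition 2.1.** Let $k=\lambda^de^{i\lambda\psi(x,y)}b(\lambda,x,y)$, where $\psi$ is real and $|\partial_\lambda^jb|\lesssim\lambda^{-j}w(\lambda,x,y)$ for all $j$. We call $k$ *free* if $w=\langle\lambda\psi\rangle^{-d/2}$. We call it *separated* if $|\psi|\le|x|+|y|$ and $w=\langle\lambda x\rangle^{-d/2}\langle\lambda y\rangle^{-d/2}$.

**Lemma 2.2.** *Let $p\ge p_n$. Suppose that $k$ is separated, or that $k$ is a finite sum of free kernels and $k_\Lambda(t)$ is uniformly bounded on $L^2$. Then*
$$\|k_\Lambda(t)\|_{p'\to p}\lesssim\Lambda^{n\theta}\langle t\Lambda^\alpha\rangle^{-n\theta/2}.\tag{2.1}$$

*Proof.* Van der Corput's lemma bounds the kernel by $\Lambda^nw(\Lambda,x,y)\langle t\Lambda^\alpha\rangle^{-1/2}$. Integration by parts improves the last factor to $\langle t\Lambda^\alpha\rangle^{-N}$ unless $\Lambda|\psi|\approx|t|\Lambda^\alpha$. In the free case this proves (2.1) for $p=\infty$, and we interpolate with $L^2$.

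In the separated case, the exceptional points satisfy $\Lambda(|x|+|y|)\gtrsim|t|\Lambda^\alpha$. Since $pd/2>n$, the $L^p(dx\,dy)$ norm of the kernel is
$$\lesssim\Lambda^{n-2n/p}\langle t\Lambda^\alpha\rangle^{-\frac12-\frac d2+\frac np},$$
which is (2.1). ∎

The lemma applies to $E_0$, which is a sum of two free kernels with $\psi=\pm|x-y|$. We will also use the formula
$$\mathcal R_0(\lambda)(x,z)=\lambda^{n-2}e^{i\lambda|x-z|}a_0(\lambda|x-z|).\tag{2.2}$$
Here $a_0(r)$ is a symbol of order $-d/2$ as $r\to\infty$. As $r\to0$, its $r\partial_r$ derivatives are $O(r^{2-n})$, or $O(|\log r|)$ if $n=2$.

Finally, if $\chi\in C_c^\infty$ equals $1$ near the unit ball, then
$$(1-\chi)\mathcal R=\mathcal R_0(1-\chi)+\mathcal R_0[\Delta,\chi]\mathcal R,\qquad \mathcal R(1-\chi)=(1-\chi)\mathcal R_0-\mathcal R[\Delta,\chi]\mathcal R_0.\tag{2.3}$$

## 3. Low energy dispersive bounds

**Proposition 3.1.** *If $\Lambda\le2$ and $p\ge p_n$, then $U_\Lambda(t)$ satisfies (2.1).*

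*Proof.* We use three known facts, see [SW] and [DZ, Chapter 4]. First, $\mathcal R(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ is holomorphic near $(0,\infty)$. Second, it is holomorphic and $O(|\log\lambda|)$ for small $\lambda$ in a sector about the positive axis. Third,
$$E(\lambda)(x,y)=\frac{\lambda^d}{(2\pi)^n}\int_{S^d}e(x,\lambda,\omega)\overline{e(y,\lambda,\omega)}\,d\omega,$$
where $e=e^{i\lambda x\cdot\omega}+e_{\rm sc}$ and $e_{\rm sc}=\mathcal R(\lambda)(\Delta_g-\Delta)e^{i\lambda x\cdot\omega}$.

The operator $\Delta_g-\Delta$ annihilates constants, so the source term is $O(|\lambda|)$ in $C_c^\infty$. Elliptic regularity and Cauchy's estimates give $(\lambda\partial_\lambda)^je_{\rm sc}=O(\lambda^{1/2})$ in $C^\infty_{\rm loc}$ for $0<\lambda\le4$. By (2.3), $(1-\chi)e_{\rm sc}=\mathcal R_0[\Delta,\chi]e_{\rm sc}$. Hence (2.2) gives
$$e_{\rm sc}=e^{i\lambda|x|}b,\qquad|\partial_\lambda^j\partial_\omega^lb|\lesssim\lambda^{-j}\langle\lambda x\rangle^{-d/2}.$$
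We insert this in the formula for $E$ and use stationary phase in $\omega$ on the two cross terms. This shows that $E-E_0$ is a finite sum of separated kernels, and Lemma 2.2 applies. ∎

## 4. Resolvent expansions for large energy

Call coordinates $(s,u)\in\mathbb R\times\mathbb R^d$ *radial* if $g=ds^2+s^2\mathfrak g(\sigma,u,du)$, where $\sigma=1/s$ and $\mathfrak g$ is a smooth family of metrics. We use two kinds. One is polar coordinates in the Euclidean end, where $\sigma=0$ is allowed. The other is normal coordinates relative to a small hypersurface, with $s$ near $1$.

A function $s+\Theta(\sigma,u)$ that increases in $s$ solves the eikonal equation exactly when
$$\partial_\sigma\Theta=\mathfrak h(\sigma,u,\partial_u\Theta),\qquad\mathfrak h(\sigma,u,\xi)=\frac{|\xi|^2_{\mathfrak g}}{1+\sqrt{1-\sigma^2|\xi|^2_{\mathfrak g}}}.\tag{4.1}$$
The function $\mathfrak h$ is smooth up to $\sigma=0$, and $\partial_\xi^2\mathfrak h>0$.

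**Definition 4.1.** Let $x=(s,u)$ and $y=(s',v)$ be radial coordinates, and put $\sigma'=1/s'$. A *beam* is a kernel
$$\lambda^d(ss')^{-d/2}\int_{\mathbb R^d}e^{i\lambda\varphi(x,y,\zeta)}a(\sigma,u,\sigma',v,\zeta,\lambda)\,d\zeta,\qquad\varphi=\varphi_1(x,\zeta)+\varphi_2(y,\zeta)\approx s+s'.$$
Here $\varphi_1=s+\Theta_1(\sigma,u,\zeta)$, where $\Theta_1$ is a smooth solution of (4.1) with $\partial_s\varphi_1\approx1$ and $\det\partial_u\partial_\zeta\Theta_1\ne0$. The same holds for $\varphi_2$. The amplitude is a symbol of order zero in $\lambda\ge1$. It is smooth in the other variables and supported near a point where $\partial_\zeta\varphi=0$.

Let $\mathcal V=\partial_\sigma-\partial_\xi\mathfrak h\cdot\partial_u$ be differentiation along the rays. From (4.1),
$$\mathcal V\varphi_1=-\frac{s^2}{\partial_s\varphi_1},\qquad\mathcal V\partial_\zeta\varphi_1=0,\qquad\mathcal V\partial_\zeta^2\varphi_1=(\partial_u\partial_\zeta\Theta_1)^T\,\partial^2_\xi\mathfrak h\,(\partial_u\partial_\zeta\Theta_1)>0.\tag{4.2}$$
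We may therefore take the support so small that, on a fixed neighborhood of it, the following hold, together with their analogues for $\varphi_2$.

- **(B1)** The maps $(s,u)\mapsto(\varphi_1,\partial_\zeta\varphi_1)$ and $u\mapsto\partial_\zeta\varphi_1$ are uniformly bi-Lipschitz.
- **(B2)** The map $(\lambda,\zeta)\mapsto\lambda\nabla_{s,u}\varphi_1$ is a diffeomorphism onto its image, with uniform bounds for $\lambda\approx1$.
- **(B3)** The map $(\sigma,u)\mapsto(\partial_\zeta\varphi_1,\operatorname{tr}\partial_\zeta^2\varphi_1)$ is uniformly bi-Lipschitz.

We may also assume that $\partial_\zeta\varphi=0$ can be solved smoothly for $v$.

The next result is a form of the known description of the high energy resolvent as a Fourier integral operator [V, A, HW2]. We derive the version that we need.

**Proposition 4.2.** *For $\lambda\ge1$, $E(\lambda)$ is a finite sum of terms $m_1(x)k(\lambda,x,y)m_2(y)$ with $m_1,m_2$ bounded. Each $k$ is a beam, the complex conjugate of a beam, or a kernel covered by Lemma 2.2.*

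*Proof.* We use the equivalence of phase functions [Du; H, Section 25.1]. It says that nondegenerate phases which parametrize the same Lagrangian, with the same critical values, define the same oscillatory integrals modulo $O(\lambda^{-\infty})$, smoothly in parameters.

*Step 1: the phases.* Fix a geodesic from $y_0$ to $x_0$, where either endpoint may be at infinity. Take radial coordinates with $s$ increasing forward at $x_0$ and $s'$ increasing backward at $y_0$. Let $\Sigma$ be a hypersurface orthogonal to the geodesic, with coordinates $w$ centered on it.

When parametrized by $\sigma$, geodesics are the characteristics of (4.1). So the Poincaré maps from $T^*\Sigma$ to the slices of constant $\sigma$ or $\sigma'$ are symplectic and smooth up to infinity. Choose a symmetric matrix $A$ whose graph is transversal to the preimages of the vertical spaces at both endpoints.

Solve the eikonal equation along geodesics with data $w\cdot\zeta+\frac12Aw\cdot w$ on $\Sigma$. By transversality the solution is single valued near each endpoint. Call it $\varphi_1$ near $x_0$ and $-\varphi_2$ near $y_0$. Then $\partial_\zeta\varphi_1$ and $-\partial_\zeta\varphi_2$ are the points where the rays through $x$ and $y$ meet $\Sigma$. Hence the mixed Hessians are nondegenerate. Moreover, $\partial_\zeta\varphi=0$ exactly when the two rays coincide, and $\varphi$ is then the length of the geodesic. Thus $\varphi$ parametrizes the geodesic relation.

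*Step 2: bounded $x,y$.* Call a kernel negligible if it is $O(\lambda^{-\infty})$ with all derivatives in $(\lambda,x,y)$. Vainberg's parametrix for nontrapping metrics ([V, Chapter X]; see also [DZ, Section 4.6]) gives the following on any compact set. The wave kernel is smooth for large times, and
$$\mathcal R(\lambda)=\int_0^\infty e^{i\lambda\tau}\vartheta(\tau)\frac{\sin\tau P}P\,d\tau$$
modulo a negligible kernel, if $\vartheta\in C_c^\infty$ is even and equals $1$ on a long enough interval. Consequently $E(\lambda)=\frac1\pi\int e^{i\lambda\tau}\vartheta(\tau)\cos(\tau P)\,d\tau$ in the same sense.

Split off a short interval about $\tau=0$ with an even cutoff. By the Hadamard parametrix [So], this part is a sum of free kernels with $\psi=\pm\operatorname{dist}_g(x,y)$. Its contribution to $U_\Lambda(t)$ is a bounded function of $P$, so Lemma 2.2 covers it.

For the remaining times the wave kernel is a Lagrangian distribution associated with the geodesic flow. By Step 1 it is locally parametrized by $\pm\lambda(\varphi-|\tau|)$. Taking the Fourier transform in $\tau$ gives beams, their conjugates, and a negligible kernel. In the same way, away from the diagonal $\lambda\mathcal R(\lambda)$ is a sum of beams and a negligible kernel.

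*Step 3: large $x$ or $y$.* Let $\chi_j=1$ for $|x|\le10^j$ and $\chi_j=0$ for $|x|\ge2\cdot10^j$. By (2.3),
$$\mathcal R=\mathcal R_0[\Delta,\chi_4]\mathcal R\qquad(|x|>10^5,\ |y|<10^3),$$
$$\mathcal R=\mathcal R_0-\mathcal R_0[\Delta,\chi_2]\mathcal R[\Delta,\chi_1]\mathcal R_0\qquad(|x|,|y|\ge10^3).$$
By symmetry, these regions and $\{|x|,|y|\le10^5\}$ suffice. The lone term $\mathcal R_0$ contributes $E_0$. The inner factor $\mathcal R$ is evaluated on a compact set away from the diagonal, so Step 2 applies to it. By (2.2), its negligible part gives separated kernels.

It remains to compose a beam in $(z,y)$ with $\mathcal R_0(x,z)$. By (2.2),
$$\mathcal R_0(x,z)=\lambda^{d/2-1}s^{-d/2}e^{i\lambda s}e^{i\lambda(|x-z|-s)}b,\qquad s=|x|,$$
where $|x-z|-s$ and the symbol $b$ are smooth up to $\sigma=0$. Integration by parts in $z$ restricts $x-z$ to directions near that of the beam, up to a separated kernel.

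Fix the longitudinal coordinate of $z$. Then $|x-z|-s$ generates the Poincaré map from that slice to the sphere, also at $\sigma=0$. The transversal $z$ integral is therefore a composition of Fourier integral operators associated with canonical graphs. Its critical value is the total length minus $s$. By Step 1 we may rewrite it with the phase $\varphi-s$.

Eliminating these $d$ variables gives a factor $\lambda^{-d/2}$, and the commutator gives a factor $\lambda$. After integrating in the longitudinal coordinate we thus obtain a beam. The composition on the right is treated in the same way. ∎

## 5. The Perturbed Evolution for Large Energy

The following is the main estimate of the paper.

**Proposition 5.1.** *Let $\alpha>1$, $p\ge p_n$, $\Lambda\ge2$ and $T=|t|\Lambda^{\alpha-1}$. Let $k$ be a beam or its conjugate. There is $c>0$ such that $\|k_\Lambda(t)\|_{p'\to p}\lesssim\Lambda^{-1}$ for $T\le c$, while for $T\ge c$,*
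$$\|k_\Lambda(t)\|_{p'\to p}\lesssim\Lambda^{n\theta-\frac12}T^{-\omega},\qquad\omega=\frac12+\frac{d\theta}2-\frac3p\ge\frac12.$$

We first reduce the proposition to a bound for one oscillatory integral, and then prove that bound in a series of lemmas.

Conjugation only changes the sign of $t$, so let $k$ be a beam. Localize smoothly to dyadic ranges $s\approx R_1$ and $s'\approx R$. By symmetry we may assume $1\lesssim R_1\le R$. After rescaling $\lambda$, the kernel is $\Lambda^n(ss')^{-d/2}J$, where
$$J(x,y)=\iint e^{i\Lambda(\lambda\varphi-\operatorname{sgn}(t)T\lambda^\alpha)}a\,d\lambda\,d\zeta\tag{5.1}$$
and $\lambda\in(\frac12,2)$ on the support of $a$. Unless $t>0$ and $T\approx R$, we have $J=O((\Lambda(T+R))^{-\infty})$. These pieces contribute $O((\Lambda\langle T\rangle)^{-\infty})$ in total.

When $t>0$ and $T\approx R$, stationary phase in $\lambda$ gives $J=(\Lambda R)^{-1/2}\mathcal T$, with
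$$\mathcal T(x,y)=\int e^{i\Lambda G(\varphi)}b\,d\zeta,\qquad G(\tau)=\max_{\lambda>0}(\lambda\tau-T\lambda^\alpha).$$
Here $G'\approx1$ and $G^{(j)}=O(R^{1-j})$. The amplitude $b$ has bounded derivatives in $(R_1\sigma,u,R\sigma',v,\zeta)$.

From now on we use the measures $ds\,du$ and $ds'\,dv$. The Riemannian measure is comparable to $s^d\,ds\,du$, so our piece of $k_\Lambda(t)$ has norm
$$\lesssim\Lambda^n(\Lambda R)^{-1/2}(R_1R)^{-d\theta/2}\|\mathcal T\|_{p'\to p}.$$
Since $d\theta/2>2/p$, the proposition will follow, on summing over $R_1$, from
$$\|\mathcal T\|_{p'\to p}\lesssim\Lambda^{-2n/p}R_1^{2/p}R^{3/p}.\tag{5.2}$$
This is trivial for $p=\infty$. By interpolation we may assume that
$$p=4,\ d\ge3,\qquad\text{or}\qquad p=6,\ d=2.$$

By (B1), integration by parts in $TT^*$, and Schur's test, the operators $F\mapsto\iint e^{i\Lambda\lambda\varphi_j}F\,d\lambda\,d\zeta$ have $L^2$ norm $O(\Lambda^{-n/2})$. Expanding $a$ in a Fourier series in $(\sigma,u,\sigma',v)$ and using (5.1), we obtain
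$$\|\mathcal T\|_{2\to2}\lesssim\Lambda^{-n}(\Lambda R)^{1/2}.\tag{5.3}$$
This remains true if the amplitude is multiplied by bounded functions of $x$, of $y$, and of $\zeta$.

Since $\theta\ge2/p$, interpolation gives the following criterion.

> **(∗)** An operator that satisfies (5.3) and has kernel $O(\min(1,R\Lambda^{-1/2}))$ satisfies (5.2).

In particular, we may assume that $R\le\Lambda^{1/2}$.

### 5.1. The estimate near a focus

Let $\kappa>0$ be a small constant. Constants in geometric statements, such as dilation factors $C$, will not depend on $\kappa$. Constants in bounds for amplitudes and operators may depend on it.

Consider a box $D=L[-1,1]^d$, where $L=\operatorname{diag}(\delta_1,\dots,\delta_d)$ and
$$\kappa^{-1}\rho^2\le\delta_1\le\dots\le\delta_d\le\rho\le\kappa,\qquad\gamma:=\delta_1/\rho.\tag{5.4}$$
Write $z=(\ell,U,\ell',V)\in\mathbb R^n\times\mathbb R^n$. A function $b(z,\zeta)$ is *adapted* if $|\partial_z^i\partial_\zeta^jb|\lesssim\delta^{-j}$ for all multi-indices $i,j$.

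**Lemma 5.2.** *Let $\mu\rho^2\ge1$. Suppose that the real functions $F(\ell,\ell',w)$ and $r(z,\zeta)$ satisfy the following for $|z|\lesssim\kappa$ and $\zeta$ in a sufficiently large fixed dilate of $D$. We write $r''=\partial_\zeta^2r$.*

a) *$F$ has bounded derivatives, $F(\ell,\ell',0)=0$, and $F_w\approx1$.*

b) *$r$ and $\partial_\zeta r$ vanish at $\zeta=0$, $|\partial_\zeta^jr''|\lesssim\kappa\delta^{-j}$, and $\nabla_zr$ is bounded with all derivatives.*

c) *$\partial_\ell r''$ and $\partial_{\ell'}r''$ are uniformly negative definite.*

*Let $b$ be adapted and supported in $\{|z|\lesssim\kappa,\ \zeta\in CD\}$, and put*
$$K=\int e^{i\mu F(\ell,\ell',w)}b\,d\zeta,\qquad w=(U+V)\cdot\zeta+r(z,\zeta).$$
*If $\kappa$ is small and $|e(\ell,\ell')|=1$, then the operator with kernel $eK$ satisfies*
$$\|eK\|_{p'\to p}\lesssim\mu^{-2n/p}A,\qquad A:=\gamma^{3/10}\rho^{d\theta-4/p}.$$

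*Proof.* We claim that for each fixed $\ell'$,
$$\|K\|_{L^2_V\to L^{p/2}_\ell L^\infty_U}^2\lesssim\mu^{-d}\gamma^{3/5}\rho^d(\mu\rho^2)^{-4/p}.\tag{5.5}$$

*Step 1: the Fourier transform in $V$.* Put
$$\zeta=L\hat\zeta,\qquad\eta=L\hat\eta,\qquad U+V=\rho^2L^{-1}\hat V.$$
Then $w=\rho^2(\hat V\cdot\hat\zeta+\hat r)$. By b), $r/\rho^2$ is adapted. Since $\|\rho^2L^{-1}\|\le\kappa$, it also follows that $\hat r$ is $O(\kappa)$ with all derivatives in $(\hat V,\hat\zeta)$.

Where $|\hat V|\ge1$, integration by parts in $\hat\zeta$ gives $|K|\lesssim|D|(\mu\rho^2|\hat V|)^{-N}$. Cut $K$ off smoothly to $|\hat V|\le2$ and compute $\int Ke^{-i\mu V\cdot\eta}dV$. The Jacobian is $\rho^{2d}$, and the phase is
$$\mu U\cdot\eta+\mu\rho^2\big(\lambda_0\hat V\cdot\hat\zeta-\hat V\cdot\hat\eta+O_{C^\infty}(\kappa)\big),\qquad\lambda_0=F_w(\ell,\ell',0).$$
It has one nondegenerate critical point for bounded $\hat\eta$, and it is nonstationary for large $\hat\eta$.

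Stationary phase therefore gives $K=K^0+K^1$, where
$$\int K^0e^{-i\mu V\cdot\eta}dV=\mu^{-d}e^{i\mu S}b_1,\qquad\|K^1\|_{L^2_V}\lesssim\mu^{-d/2}|D|^{1/2}(\mu\rho^2)^{-N}.$$
Here $S=U\cdot\eta+\rho^2\hat S$. The functions $\hat S$ and $b_1$, and the critical point $(\hat V,\hat\zeta)$, are adapted functions of $(\ell,U,\eta)$. Also $b_1$ is supported in a fixed dilate of $D$. Since $|D|\lesssim\gamma\rho^d$, the error $K^1$ satisfies (5.5).

*Step 2: curvature.* The critical point equations are
$$U+V+r_\zeta=0,\qquad F_w\cdot(\zeta+r_V)=\eta,$$
and $\partial_\eta S=-V$. Differentiating the first equation gives
$$S'':=\partial_\eta^2S=(I+r_{\zeta V})^{-1}\,r''\,\partial_\eta\zeta.$$
Differentiating the second gives
$$F_w(I+r_{V\zeta})\,\partial_\eta\zeta-\big[F_wr_{VV}+F_{ww}(\zeta+r_V)(\zeta+r_V)^T\big]S''=I.$$
Hence $\partial_\eta\zeta=\lambda_0^{-1}I+O(\kappa)$, and both $\partial_\eta\zeta$ and $S''$ are adapted.

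Along the critical point, b) gives
$$\frac{d}{d\ell}r''=\partial_\ell r''+\partial_Vr''\cdot\rho^2L^{-1}\partial_\ell\hat V+\sum_i\delta_i\,\partial_{\zeta_i}r''\,\partial_\ell\hat\zeta_i=\partial_\ell r''+O(\kappa).$$
As $r''=O(\kappa)$, we conclude that $\partial_\ell S''=\lambda_0^{-1}\partial_\ell r''+O(\kappa)$. This is uniformly negative definite by c).

*Step 3: the $TT^*$ kernel.* The kernel of $K^0(K^0)^*$ is a constant times $\mu^{-d}\mathcal I$, where
$$\mathcal I=\int e^{i\mu(S(\ell,U,\eta)-S(\tilde\ell,\tilde U,\eta))}\,b_1(\ell,U,\eta)\overline{b_1(\tilde\ell,\tilde U,\eta)}\,d\eta.$$
Let $\tau=\mu|\ell-\tilde\ell|$.

Suppose first that $|U-\tilde U|\ge\kappa^{1/2}|\ell-\tilde\ell|$. The difference of phases has gradient of size $|U-\tilde U|$, and its derivatives of order $j$ are $O(|U-\tilde U|\delta_1^{1-j})$. Thus
$$|\mathcal I|\lesssim|D|(1+\mu\delta_1|U-\tilde U|)^{-N}\lesssim|D|(1+\rho^2\tau)^{-N}.$$

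Otherwise, by Step 2, the full phase is $\tau q$ with $q''$ definite and adapted. Freeze the variables for which $\delta_i<\tau^{-1/2}$, and rescale the others by $\tau^{-1/2}$. The new phase $\tilde q$ has a uniformly definite Hessian. That Hessian and the amplitude have bounded derivatives. Integration by parts bounds the rescaled integral by $\int\langle\nabla\tilde q\rangle^{-N}\lesssim1$. Hence $|\mathcal I|\lesssim\prod_i\min(\delta_i,\tau^{-1/2})$.

In both cases,
$$|\mathcal I|\lesssim\gamma^{3/5}\rho^d(1+\mu\rho^2|\ell-\tilde\ell|)^{-(d-3/5)/2}.$$
For our values of $d$ and $p$ we have $(d-\frac35)/2>4/p$. Young's inequality with a kernel in $L^{p/4}$ now proves (5.5).

*Step 4: interpolation.* The factor $e$ does not affect (5.5). By Minkowski's inequality, and then by symmetry and duality, (5.5) bounds the square of the norm of $eK$ on both
$$L^1_{\ell'}L^2_V\to L^{p/2}_\ell L^\infty_U\qquad\text{and}\qquad L^{(p/2)'}_{\ell'}L^1_V\to L^\infty_\ell L^2_U.$$
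Complex interpolation gives the same bound on $L^{p'}_{\ell'}L^{4/3}_V\to L^p_\ell L^4_U$. This proves the lemma for $p=4$.

For $p=6$ and $d=2$, note that $\rho^{-1}\nabla_{U,V}w$ is adapted. So applying $1-(\mu\rho)^{-2}\Delta$ to $K$, in $U$ and in $V$, gives a kernel of the same form. The inverse of this operator maps $L^4\to L^6$ and $L^{6/5}\to L^{4/3}$ with norm $O((\mu\rho)^{d(1/4-1/p)})$. Multiplying by these two factors gives the stated bound. ∎

### 5.2. Covering the focal set

**Lemma 5.3.** *Let $B(\zeta)$ be a matrix valued function, bounded with all derivatives near a closed ball in $\mathbb R^d$. Let $0<\varepsilon\lesssim\kappa^2$, and let $Z$ be the part of the ball where $\|B\|\le C_0\varepsilon$. There are points $\zeta_c\in Z$, rotated boxes $D_c$ satisfying (5.4) with $\rho_c\gtrsim\kappa\varepsilon^{1/2}$ and $\delta_{c,1}\gtrsim\varepsilon$, and functions $\psi_c\ge0$, with the following properties.*

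a) *$\psi_c$ is adapted to $D_c$ and supported in $\zeta_c+CD_c$. Also $\sum\psi_c\le1$, with equality on $Z$.*

b) *The balls $|\zeta-\zeta_c|\le C\rho_c$ have bounded overlap.*

c) *$|\partial^jB|\lesssim\varepsilon\delta_c^{-j}$ on $\zeta_c+CD_c$.*

d) *The numbers $A_c=\gamma_c^{3/10}\rho_c^{d\theta-4/p}$ satisfy $\|A_c\|_{\ell^{1/\theta}}\lesssim_\kappa\varepsilon^{-1/p}$.*

*In* b) *and* c), *$C$ may be any fixed constant if $\kappa$ is small enough.*

*Proof.* Put
$$M=\|\partial B\|+\|\partial^2B\|+\varepsilon^{1/3}\|\partial^3B\|^{2/3}+\varepsilon^{1/2},\qquad\rho_*=(\varepsilon/M)^{1/2},\qquad\rho=\kappa\rho_*.$$
Then $\|\partial B\|\le\varepsilon\rho_*^{-2}$, and $\|\partial^kB\|\lesssim\varepsilon\rho_*^{-k}$ for all $k\ge2$. By Taylor's formula these bounds persist within distance $\rho_*(\zeta)$ of $\zeta$. It follows that $\rho_*$ is comparable to $\rho_*(\zeta)$ there.

We can therefore cover $Z$ by balls of radius $\rho_c=\rho(\zeta_c)$, centered in $Z$, that satisfy b). There is a partition of unity on $Z$ at these scales, supported in the doubled balls; see [H, Section 1.4].

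Let $a_1\ge\dots\ge a_d$ be the singular values of the linear map $dB(\zeta_c)$. Take the axes of $D_c$ along its singular vectors, with $\delta_i=\min(\rho_c,\varepsilon/a_i)$. Then (5.4), the lower bounds, and c) follow from the estimates above.

If $\zeta\in Z$ and $|\zeta-\zeta_c|\le2\rho_c$, then $\|dB(\zeta_c)(\zeta-\zeta_c)\|\lesssim\varepsilon$. Hence $\zeta\in\zeta_c+CD_c$. Multiplying the partition of unity by cutoffs to dilates of the boxes gives a).

For d), we first show that
$$\int_{\|B\|\le\tau}M\,d\zeta\lesssim\tau^{1/2},\qquad\varepsilon\le\tau\lesssim1.\tag{5.6}$$
Let $f$ be an entry of $B$, let $e$ be a direction, and let $k\in\{1,2,3\}$ and $0<m\lesssim1$. On a segment in direction $e$ of length $cm^{1/10}$, the function $\partial_e^kf$ is within $m/4$ of a polynomial of degree nine. So on each line, the set $\{|\partial_e^kf|\ge m\}$ is covered by $O(m^{-1/10})$ intervals on which $|\partial_e^kf|\ge m/2$. The one dimensional sublevel estimate gives
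$$\big|\{|f|\le\tau,\ |\partial_e^kf|\ge m\}\big|\lesssim m^{-1/10}\min\big(1,(\tau/m)^{1/k}\big).$$

Finitely many pairs $(f,e)$ control $\|\partial^kB\|$. For $k=1,2$ we bound the minimum by $(\tau/m)^{1/2}$, multiply by $m$, and sum over dyadic $m$. This gives $O(\tau^{1/2})$. For $k=3$ we multiply by $\varepsilon^{1/3}m^{2/3}$ and get $O(\varepsilon^{1/3}\tau^{1/3})$. This proves (5.6).

On the ball of radius $\rho_c$ about $\zeta_c$ we have $\|B\|\lesssim\varepsilon+a_1\rho_c\lesssim\varepsilon/\gamma_c$. Using (5.6) for dyadic $\tau$, and $\frac35>\frac12$, we find
$$\sum_c\gamma_c^{3/5}\rho_c^{d-2}\lesssim\int\Big(1+\frac{\|B\|}\varepsilon\Big)^{-3/5}\frac M\varepsilon\,d\zeta\lesssim\varepsilon^{-1/2}.$$
This is d) for $p=4$. For $p=6$ and $d=2$, Cauchy–Schwarz gives
$$\sum A_c^{3/2}\le\Big(\sum\gamma_c^{3/5}\Big)^{1/2}\Big(\sum\rho_c^2\Big)^{1/2}\lesssim\varepsilon^{-1/4},$$
which is again d). ∎

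### 5.3. Decomposition of a beam

Set
$$\varepsilon=\kappa^2/R,\qquad\mu=\Lambda/R\ge\Lambda^{1/2}.$$
After splitting $\mathcal T$ into $O_\kappa(1)$ pieces, we may assume that $|\sigma'-\sigma_0'|\le\varepsilon$ on the support.

Tile $(\sigma,u)$ space by cubes $X$ of side $\varepsilon$. Let $x_X$ be their centers and $\chi_X$ an associated smooth partition of unity. Tile $v$ space by cubes $Y$ of side $\varepsilon$, and let $y_Y$ be the center of $Y$ on the slice $\sigma'=\sigma_0'$. Let $\tilde\chi_Y(v)$ be a cutoff at scale $\varepsilon$ that equals $1$ within distance $C_1\varepsilon$ of $Y$.

For each $X$, let $y_X(\zeta)=(\sigma_0',v_X(\zeta))$ solve $\partial_\zeta\varphi(x_X,y,\zeta)=0$. Then
$$B_X(\zeta):=(\partial_\zeta^2\varphi)(x_X,y_X(\zeta),\zeta),\qquad\partial_\zeta v_X=-(\partial_v\partial_\zeta\varphi)^{-1}B_X.\tag{5.7}$$
The matrix $B_X$ vanishes when the endpoints are conjugate with maximal multiplicity.

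Apply Lemma 5.3 to $B_X$, and let $Y(X,c)$ be the cube containing $v_X(\zeta_c)$. By (5.7) and Lemma 5.3 c),
$$|\partial^j(v_X-v_X(\zeta_c))|\lesssim\varepsilon\rho_c\,\delta_c^{-j}\qquad\text{on }\zeta_c+CD_c.\tag{5.8}$$
Let $\mathcal T_{X,c}$ be $\mathcal T$ with the factor $\chi_X(x)\tilde\chi_{Y(X,c)}(v)\psi_c(\zeta)$ inserted. Call $(X,c)$ *thick* if $\delta_{c,1}\ge\mu^{-1/2}$, and put
$$\mathcal T^\sharp=\sum_{\rm thick}\mathcal T_{X,c}.$$
We choose $C_0$ and $C_1$ large, and then $\kappa$ small.

**Lemma 5.4.** *The kernel of $\mathcal T-\mathcal T^\sharp$ is $O(R\Lambda^{-1/2})$.*

*Proof.* Fix $X$, a point $x\in\operatorname{supp}\chi_X$, and $y$. The boxes that are not thick have total volume
$$\lesssim\mu^{-1/2}\sum\rho_c^{d-1}\lesssim(\mu\varepsilon)^{-1/2}\approx R\Lambda^{-1/2}.$$
It therefore suffices to bound $\int e^{i\Lambda\Psi}b^\flat\,d\zeta$, where $\Psi=G(\varphi)$ and
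$$b^\flat=b\Big(1-\sum_c\tilde\chi_{Y(X,c)}\psi_c\Big),$$
the sum being over all $c$.

Suppose that $|\partial_\zeta\varphi|+\|\partial_\zeta^2\varphi\|\le\varepsilon$ at a point of the support of $b$. By (B1), $|v-v_X(\zeta)|\lesssim\varepsilon$, and so $\|B_X(\zeta)\|\le C_0\varepsilon$. Then $b^\flat=0$ by (5.8) and Lemma 5.3 a). Consequently
$$|\nabla\Psi|+\|\Psi''\|\gtrsim\varepsilon\qquad\text{on }\operatorname{supp}b^\flat.$$

Divide $\zeta$ space into cubes whose side is a small multiple of $\varepsilon^{1/2}$. Each cube meets $O(1)$ boxes, so $b^\flat$ has bounded variation on every segment in it. Let $\Psi_0$ be the cubic Taylor polynomial of $\Psi$ on the cube. Its first and second derivatives agree with those of $\Psi$ up to a small multiple of $\varepsilon$.

At each point of the support there is a direction $e$, from a fixed finite set, such that either
$$|\partial_e^2\Psi_0|\ge c\varepsilon,\qquad\text{or}\qquad|\partial_e\Psi_0|\ge c\varepsilon>|\partial_e^2\Psi_0|.$$
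These polynomial conditions give $O(1)$ disjoint sets covering the support in the cube, each meeting every line in $O(1)$ intervals.

On such an interval in direction $e$ the integral is $O((\Lambda\varepsilon)^{-1/2})$. This follows from van der Corput's lemma in the first case and from one integration by parts in the second. Each cube thus contributes $O(\varepsilon^{(d-1)/2}(\Lambda\varepsilon)^{-1/2})$. There are $O(\varepsilon^{-d/2})$ cubes, for a total of $O(\varepsilon^{-1}\Lambda^{-1/2})$. ∎

**Lemma 5.5.** *If $(X,c)$ is thick, then $\|\mathcal T_{X,c}\|_{p'\to p}\lesssim\Lambda^{-2n/p}(R_1R)^{2/p}A_c$.*

*Proof.* Translate and rotate so that $\zeta_c=0$ and $D_c$ is parallel to the axes. Put $y_c=y_X(0)$, and introduce the coordinates
$$\ell=\frac R{R_1^2}\big(\varphi_1(x,0)-\varphi_1(x_X,0)\big),\qquad U=R\big(\partial_\zeta\varphi_1(x,0)-\partial_\zeta\varphi_1(x_X,0)\big).$$
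Define $(\ell',V)$ in the same way, with $\varphi_2,y_c,R$ in place of $\varphi_1,x_X,R_1$.

By (4.2), $(\ell,U)$ and $R(\sigma-\sigma_X,u-u_X)$ are related near zero by a diffeomorphism with uniform bounds. Moreover, $\partial_\ell$ equals $-R^{-1}\mathcal V$, taken at $\zeta=0$, times a factor comparable to $1$. The same holds at the other endpoint.

Since $\partial_\zeta\varphi(x_X,y_c,0)=0$, we have
$$\varphi=\tau+\frac wR,\qquad\tau=\varphi(x_X,y_c,0)+\frac{R_1^2}R\ell+R\ell',\qquad w=(U+V)\cdot\zeta+r.$$
Here $r$ vanishes to second order at $\zeta=0$, and $r''=R\,\partial_\zeta^2\varphi$. Therefore
$$\Lambda G(\varphi)=\Lambda G(\tau)+\mu F,\qquad F=R\big(G(\tau+w/R)-G(\tau)\big).$$

We check the hypotheses of Lemma 5.2 with $e=e^{i\Lambda G(\tau)}$. Hypothesis a) follows from the bounds on $G$ and $R_1\le R$. Hypothesis c) follows from (4.2).

For b), note that $\partial_\zeta^2\varphi$ is smooth in $(\sigma,u,\sigma',v,\zeta)$. Each $z$ derivative of it gains a factor $R^{-1}$, so $\nabla_zr$ has bounded derivatives. At $z=0$, Lemma 5.3 c) and (5.8) give
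$$|\partial_\zeta^jr''|\lesssim R\varepsilon\,\delta^{-j}=\kappa^2\delta^{-j}.$$
Moving $z$ by $O(\kappa)$ changes these derivatives by $O(\kappa)$. This proves b).

The amplitude is adapted and supported in $|z|\lesssim\kappa^2$. Thickness gives $\mu\rho_c^2\ge1$. Finally,
$$ds\,du\approx R_1^2R^{-n}\,d\ell\,dU,\qquad ds'\,dv\approx R^{2-n}\,d\ell'\,dV.$$
Lemma 5.2 gives the bound $(R_1^2R^{2-2n})^{1/p}\mu^{-2n/p}A_c$, which is the claim. ∎

**Lemma 5.6.** *For $q=2$ and $q=p$, with $c$ ranging over the thick boxes,*
$$\|\mathcal T^\sharp\|_{q'\to q}\lesssim\sup_X\Big\|\,\|\mathcal T_{X,c}\|_{q'\to q}\Big\|_{\ell_c^{q/(q-2)}}+O(\Lambda^{-\infty}).$$

*Proof.* By (B2), we can define a Fourier multiplier $\Pi_{X,c}$ in the variables $(s,u)$ as follows. At the frequency $\Lambda\lambda\nabla\varphi_1(x_X,\zeta)$, its symbol is an adapted bump function of $(\lambda,\zeta)$ that equals $1$ on $[\frac14,4]\times(\zeta_c+CD_c)$, with $C$ large. Define $\Pi'_{X,c}$ in the same way from $\nabla\varphi_2(y_Y,\zeta)$, where $Y=Y(X,c)$.

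Since $\rho_c^2\le\kappa\delta_{c,1}$, these symbols are linear images of uniformly smooth bump functions. Hence the multipliers are uniformly bounded on $L^1$.

On $\operatorname{supp}\chi_X$ we have $\nabla\varphi_1(x,\zeta)=\nabla\varphi_1(x_X,\zeta)+O(\varepsilon)$, and $\varepsilon\lesssim\delta_{c,1}$. Take the Fourier transform in $x$ of $\mathcal T_{X,c}$, written as in (5.1). Where the symbol is not $1$, the phase has gradient $\gtrsim\Lambda\delta_{c,1}$. Each integration by parts then gains
$$(\Lambda\delta_{c,1}\varepsilon)^{-1}\lesssim\mu^{-1/2}\le\Lambda^{-1/4}.$$
The same argument applies in $y$. The number of pieces and the sizes of their supports are polynomial in $\Lambda$.

Let $h_X$ and $f_Y$ be the restrictions of $h$ and $f$ to the supports of $\chi_X$ and $\tilde\chi_Y$. We have shown that, up to $O(\Lambda^{-\infty})\|f\|_{q'}\|h\|_{q'}$,
$$|\langle\mathcal T^\sharp f,h\rangle|\le\sum_{X,c}\|\mathcal T_{X,c}\|_{q'\to q}\,\|\Pi_{X,c}h_X\|_{q'}\,\|\Pi'_{X,c}\overline{f_{Y(X,c)}}\|_{q'}.\tag{5.9}$$

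For fixed $X$, the symbols of the $\Pi_{X,c}$ have bounded overlap by Lemma 5.3 b). For fixed $Y$, so do the symbols of all $\Pi'_{X,c}$ with $Y(X,c)=Y$. Indeed, if $\zeta\in\zeta_c+CD_c$, then (5.8) and Lemma 5.3 c) give
$$|\partial_\zeta\varphi|+\|\partial_\zeta^2\varphi\|\lesssim\varepsilon\qquad\text{at }(x_X,y_Y,\zeta).$$
By (B3), given $Y$ and $\zeta$, this leaves $O(1)$ choices of $X$. For each of them there are $O(1)$ choices of $c$.

Multipliers $\Pi_i$ that are uniformly bounded on $L^1$ and have bounded overlap satisfy
$$\sum_i\|\Pi_ih\|_{q'}^q\lesssim\|h\|_{q'}^q.$$
This follows by interpolating between $L^1\to\ell^\infty L^1$ and $L^2\to\ell^2L^2$, as in [TVV].

Apply Hölder's inequality to (5.9), first in $c$ and then in $X$. The sum is at most a constant times the supremum in the statement, multiplied by
$$\Big(\sum_X\|h_X\|_{q'}^{q'}\Big)^{1/q'}\Big(\sum_Y\|f_Y\|_{q'}^q\Big)^{1/q}\lesssim\|h\|_{q'}\|f\|_{q'}.$$
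∎

We can now prove the main proposition.

*Proof of Proposition 5.1.* Lemmas 5.5 and 5.6, together with Lemma 5.3 d), give
$$\|\mathcal T^\sharp\|_{p'\to p}\lesssim\Lambda^{-2n/p}(R_1R)^{2/p}R^{1/p}.$$
Thus $\mathcal T^\sharp$ satisfies (5.2). Each $\mathcal T_{X,c}$ satisfies (5.3), and so does $\mathcal T^\sharp$, by Lemma 5.6 with $q=2$. Lemma 5.4 and (∗) now show that $\mathcal T-\mathcal T^\sharp$ satisfies (5.2) as well. ∎

### 5.4. The upper bounds

*Proof of the estimate in Theorem 1.3.* For $p\ge p_n$ we have $n\theta\ge2$ and $\omega\ge\frac12$. Also $|t|\Lambda^\alpha=\Lambda T$. So Lemma 2.2 and Propositions 3.1, 4.2 and 5.1 give the exponent $\frac12$. For $n\ge4$ and $2\le p\le4$, interpolation with $L^2$ gives the exponent $\theta$. ∎

*Proof of Theorem 1.1* i) *and* ii). Let $\alpha\ge4$, and suppose first that $p\ge p_n$. The terms bounded by (2.1) sum over dyadic $\Lambda$ to $O(|t|^{-n\theta/\alpha})$. The beams with $T\le c$ occur only for $|t|\lesssim1$, and they sum to $O(1)$.

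Put $a=(n\theta-\frac12)/(\alpha-1)$. A beam with $T\ge c$ contributes $O(|t|^{-a}T^{a-\omega})$. Since $\alpha\ge4$,
$$\omega-a\ge\frac{(n+6)\theta-5}6\ge0.$$

For $p=\infty$ the last inequality is strict, so the beams sum to $O(|t|^{-a})$. For $|t|\ge1$ they sum to
$$\lesssim|t|^{-n/2}\sum_{\Lambda\ge2}\Lambda^{n-\frac12-(\alpha-1)\frac n2}\lesssim|t|^{-n/2}.$$
This proves both statements for $p=\infty$. Statement i) for all $p$ follows by interpolation.

For $p_n\le p<\infty$ and $|t|\le1$, we have shown that $\sup_\Lambda\|U_\Lambda(t)\|_{p'\to p}\lesssim|t|^{-\nu}$. The Littlewood–Paley inequalities for $P$ hold on $L^q$ for $1<q<\infty$, by the Gaussian heat kernel bounds and [DOS]. Take $\tilde\beta\in C_c^\infty((0,\infty))$ equal to $1$ on $\operatorname{supp}\beta$. As $p'\le2\le p$,
$$\|e^{-itP^\alpha}f\|_p^2\lesssim\sum_\Lambda\|U_\Lambda(t)f\|_p^2\lesssim|t|^{-2\nu}\sum_\Lambda\|\tilde\beta(P/\Lambda)f\|_{p'}^2\lesssim|t|^{-2\nu}\|f\|_{p'}^2.$$

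At $p=p_n$, the maximum defining $\nu$ is attained by one of its first two entries. Both are proportional to $\theta$, so interpolation with $L^2$ gives ii) for $p<p_n$. ∎

**Remark 5.7.** For $|t|\le C\Lambda^{1-\alpha}$, the operator $U_\Lambda(t)$ involves only a bounded time interval of the wave group, up to $O(\Lambda^{-\infty})$. So for these times, with $\Lambda\geq2$ and any fixed $C$, the estimate in Theorem 1.3 holds on every closed Riemannian manifold by the same proof.

## 6. The two focusing obstructions

We prove Theorem 1.1 iii) and the optimality in Theorem 1.3. The flat metric attains $n\theta/\alpha$ by scaling. The other two exponents come from a lens and from a graded index fiber.

Write $x=(x_1,x')$ and $h=1/\Lambda$, and let $\alpha>1$. We use the standard propagation theorem for Lagrangian states [Du]. Let $f$ be such a state, with compact microsupport in $\{\xi\ne0\}$, and let $m$ be real and smooth on $(0,\infty)$. Then, modulo $O_{L^2}(h^\infty)$, $e^{-im(hP)/h}f$ is a compactly supported Lagrangian state of the same order. Its Lagrangian is the image of that of $f$ under the time one flow of $m(|\xi|_g)$.

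**Lemma 6.1.** *There are nontrapping metrics, arbitrarily close to the flat one in $C^\infty$, such that for some $c>0$ and $t=ch^{\alpha-1}$,*
$$\|e^{-itP^\alpha}\|_{p'\to p}\gtrsim h^{\frac12-n\theta}\qquad\text{as }h\to0.$$

*Proof.* Let $y_0=-ae_1$ and $x_0=ae_1$, with $a$ large. Choose a smooth $\eta(x_1)$ that equals $0$ for $x_1\le-\frac12$ and $1$ for $x_1\ge\frac12$. Put
$$\phi=(1-\eta)|x-y_0|+\eta\,(2a-|x-x_0|).$$
On bounded sets, $\phi=a+x_1+O(1/a)$ in $C^\infty$.

Let $\chi(x')\in C_c^\infty$ equal $1$ near $0$. Set
$$g=\big(1+\chi(x')(|\nabla\phi|^2-1)\big)dx^2\qquad\text{for }|x_1|\le1,$$
and let $g$ be flat elsewhere. For large $a$, the function $|x|^2$ is uniformly convex along geodesics, so $g$ is nontrapping. Near the axis, $|d\phi|_g=1$. Hence all geodesics leaving $y_0$ in directions near $e_1$ reach $x_0$ at length $2a$.

Take $f=\int e^{i(x-y_0)\cdot\xi/h}\psi(\xi)\,d\xi$, where $\psi$ is a bump function supported near $e_1$ with $\psi(e_1)\ne0$. Then $e^{-2iaP}f=f_1+O(h^\infty)$, where $f_1$ is a state associated with $T^*_{x_0}\mathbb R^n$. Thus
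$$\|f\|_{p'}+\|f_1\|_{p'}\lesssim h^{n/p'}.$$

Let $t=\frac{2a}\alpha h^{\alpha-1}$ and $m(\lambda)=2a(\lambda^\alpha/\alpha-\lambda)$. Then
$$\langle e^{-itP^\alpha}f,f_1\rangle=\langle e^{-im(hP)/h}f,f\rangle+O(h^\infty).$$
Since $m'(1)=0$, the flow of $m$ keeps the microsupport of $f$ in the flat region when $\operatorname{supp}\psi$ is small. So the pairing equals
$$(2\pi h)^n\int e^{-im(|\xi|)/h}|\psi|^2\,d\xi+O(h^\infty).$$
By stationary phase in $|\xi|$, this has size $h^{n+1/2}$. Dividing by $h^{2n/p'}$ proves the lemma. ∎

**Lemma 6.2.** *There is a nontrapping metric such that, for $t=\frac2\alpha h^{\alpha-1}$,*
$$\|e^{-itP^\alpha}\|_{p'\to p}\gtrsim h^{-(n-1)\theta}\qquad\text{as }h\to0.$$

*Proof.* Consider metrics whose dual form is
$$\mathcal E=|\xi'|^2+W(x)\xi_1^2,$$
where $W>0$ and $W=1$ outside a compact set. Every such metric is nontrapping. Indeed, $\dot\xi_1=-(\partial_1W)\xi_1^2$, so $\xi_1$ never changes sign and $x_1$ is monotone. On the limit set of a bounded half geodesic, $x_1$ would be constant, and hence $\xi_1=0$. But trajectories with $\xi_1=0$ are straight lines, which are unbounded.

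Define
$$r(w)=\frac1\pi\int_1^w\frac{\mathcal E^{\alpha/2-1}}{\sqrt{w-\mathcal E}}\,d\mathcal E.$$
This is $\sqrt{w-1}$ times a smooth positive function. Its inverse $w=W_0(r)$ is therefore a smooth function of $r^2$ near $0$. Choose $W(x)=W_0(|x'|)$ for $|x_1|\le4$ and small $|x'|$. Abel's inversion formula, as in the classical isochrone problem, gives
$$\int_0^{r(\mathcal E)}\frac{dr}{\sqrt{\mathcal E-W_0(r)}}=\mathcal E^{\alpha/2-1}.$$

Follow the flow of $\mathcal E^{\alpha/2}$ from a point of the Lagrangian
$$\mathcal L=\{x'=0,\ \xi_1=1\},$$
with $|x_1|\le1$ and $\xi'$ small. The momentum $\xi_1$ is conserved. The point $x'$ moves on a line with speed $\alpha\mathcal E^{\alpha/2-1}\sqrt{\mathcal E-W_0}$. It therefore returns to $0$ at time $2/\alpha$, whatever the value of $\xi'$. During this time $x_1$ increases by about $2$. So the flow at time $2/\alpha$ maps this part of $\mathcal L$ into $\mathcal L$.

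Take
$$f=\chi(x)e^{ix_1/h}\int e^{ix'\cdot\xi'/h}\psi(\xi')\,d\xi',$$
with $\chi$ and $\psi$ bump functions at the origin. This is a state associated with $\mathcal L$. Hence $e^{-itP^\alpha}f=f_1+O(h^\infty)$, where $f_1$ is associated with $\mathcal L$ too. Both $f$ and $f_1$ have bounded support and are $O(\langle x'/h\rangle^{-N})$. Therefore
$$\frac{|\langle e^{-itP^\alpha}f,f_1\rangle|}{\|f\|_{p'}\|f_1\|_{p'}}\gtrsim\frac{\|f\|_2^2}{h^{2d/p'}}\approx h^{-d\theta}.$$
∎

Since $h\approx t^{1/(\alpha-1)}$, the two lemmas give the exponents $(n\theta-\frac12)/(\alpha-1)$ and $(n-1)\theta/(\alpha-1)$. Negative times follow by conjugation. This completes the proof of Theorem 1.1.

In both constructions $\beta(hP)f=f+O(h^\infty)$ and $t\Lambda^\alpha\approx\Lambda$. So the same lower bounds hold for $U_\Lambda(t)$, and an exponent valid for all $g$ in Theorem 1.3 can exceed neither $\frac12$ nor $\theta$. This completes the proof of Theorem 1.3.

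## References

[A] I. Alexandrova, *Structure of the semi-classical amplitude for general scattering relations*, arXiv:math/0407502.

[BKS] M. Ben-Artzi, H. Koch, J.-C. Saut, *Dispersion estimates for fourth order Schrödinger equations*, C. R. Acad. Sci. Paris 330 (2000).

[BGT] N. Burq, P. Gérard, N. Tzvetkov, *Strichartz inequalities and the nonlinear Schrödinger equation on compact manifolds*, Amer. J. Math. 126 (2004).

[CHHZ] H. Cheng, S. Huang, T. Huang, Q. Zheng, *Pointwise estimates for the fundamental solutions of higher order Schrödinger equations*, arXiv:2401.04969 and arXiv:2409.00117.

[CSWY] H. Cheng, A. Soffer, Z. Wu, X. Yao, *The $L^p$-boundedness of wave operators for higher order Schrödinger operator with zero singularities in low even dimensions*, arXiv:2611.35476.

[C] A. Comech, *$L^p$–$L^q$ regularity of Fourier integral operators with caustics*, arXiv:math/0609024.

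[D1] V. D. Dinh, *Strichartz estimates for the fractional Schrödinger and wave equations on compact manifolds without boundary*, J. Differential Equations 263 (2017).

[D2] V. D. Dinh, *Global in time Strichartz estimates for the fractional Schrödinger equations on asymptotically Euclidean manifolds*, arXiv:1705.04403.

[Du] J. J. Duistermaat, *Oscillatory integrals, Lagrange immersions and unfolding of singularities*, Comm. Pure Appl. Math. 27 (1974).

[DOS] X. T. Duong, E. M. Ouhabaz, A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002).

[DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.

[EGG] M. B. Erdoğan, M. Goldberg, W. R. Green, *Dispersive estimates for higher order Schrödinger operators with scaling-critical potentials*, arXiv:2308.11745.

[EGT] M. B. Erdoğan, W. R. Green, E. Toprak, *On the fourth order Schrödinger equation in three dimensions: dispersive estimates and zero energy resonances*, J. Differential Equations 271 (2021).

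[FP] C. Fefferman, D. H. Phong, *On positivity of pseudo-differential operators*, Proc. Nat. Acad. Sci. USA 75 (1978).

[FSY] H. Feng, A. Soffer, X. Yao, *Decay estimates and Strichartz estimates of fourth-order Schrödinger operator*, J. Funct. Anal. 274 (2018).

[GT] W. R. Green, E. Toprak, *On the fourth order Schrödinger equation in four dimensions: dispersive estimates and zero energy resonances*, J. Differential Equations 267 (2019).

[GMT] C. Guillarmou, M. Mazzucchelli, L. Tzou, *Asymptotically Euclidean metrics without conjugate points are flat*, arXiv:1909.01488.

[HW1] A. Hassell, J. Wunsch, *The Schrödinger propagator for scattering metrics*, Ann. of Math. 162 (2005).

[HW2] A. Hassell, J. Wunsch, *The semiclassical resolvent and the propagator for non-trapping scattering metrics*, Adv. Math. 217 (2008).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators*, vols. I and IV, Springer.

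[J] C. Jao, *The quintic NLS on perturbations of $\mathbb R^3$*, arXiv:1607.03851.

[JZ] Q. Jia, J. Zhang, *The effect of geometric focusing on dispersive estimates for Schrödinger and wave equations*, arXiv:2606.09280.

[K] V. I. Karpman, *Stabilization of soliton instabilities by higher-order dispersion: fourth order nonlinear Schrödinger-type equations*, Phys. Rev. E 53 (1996).

[KS] V. I. Karpman, A. G. Shagalov, *Stability of solitons described by nonlinear Schrödinger-type equations with higher-order dispersion*, Phys. D 144 (2000).

[KTZ] H. Koch, D. Tataru, M. Zworski, *Semiclassical $L^p$ estimates*, Ann. Henri Poincaré 8 (2007).

[LSY] P. Li, A. Soffer, X. Yao, *Decay estimates for fourth-order Schrödinger operators in dimension two*, J. Funct. Anal. 284 (2023).

[So] C. D. Sogge, *Fourier Integrals in Classical Analysis*, 2nd ed., Cambridge, 2017; *Hangzhou Lectures on Eigenfunctions of the Laplacian*, Princeton, 2014.

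[SW] A. Strohmaier, A. Waters, *Geometric and obstacle scattering at low energy*, Comm. Partial Differential Equations 45 (2020).

[TVV] T. Tao, A. Vargas, L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).

[V] B. R. Vainberg, *Asymptotic Methods in Equations of Mathematical Physics*, Gordon and Breach, 1989.

[WY] Z. Wan, X. Yao, *Time-decay estimates for two-dimensional fourth-order Schrödinger operators with threshold singularities*, arXiv:2608.18916.
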